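# Exact low-coverage scaling of the dipole energy in disordered magnetic nanostructures

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dipole energy per particle of a random planar ensemble of magnetic nanoparticles is determined analytically at low coverage $C$. In units of $M^2/d^3$, with $M$ the particle moment and $d$ the diameter, we prove that the ground-state energy is $-8C+BC^{3/2}-AC^2+O(C^{5/2})$. The constant $B$ measures magnetic frustration, is independent of the deposition rule, and satisfies $6.6<B<36$. Every metastable state has the same leading term and a positive correction of order $C^{3/2}$. The exponent $0.8$–$0.9$ reported from simulations therefore cannot persist at low coverage: the asymptotic exponent is exactly 1. The expansion extends to the free energy, uniformly in temperature and anisotropy. Gaussian-disturbed square arrays also have exponent 1, however weak the disorder. In three dimensions all metastable states have energy $-8C\ln(1/C)+O(C)$.

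## I. Introduction

In a periodic monolayer of magnetic particles all distances scale as $C^{-1/2}$, and the dipole energy per particle is proportional to $C^{3/2}$. A random monolayer behaves differently, because it contains nearly touching pairs at every coverage. It also has many noncollinear metastable states, so that its energy is not easily accessible to analysis.

Jensen and Pastor [1] studied this problem numerically. For $0.1\%\le C\lesssim20\%$ they found $|E|\propto C^{\alpha^*}$, with $\alpha^*\simeq1.0$ for ferromagnetically aligned moments and $\alpha^*\simeq0.8$–$0.9$ for relaxed states. Their two-particle estimate explains the first value by the dominance of close pairs. They attributed the second to magnetic relaxation, without a derivation, and proposed finite temperatures and three dimensions as further problems. Related simulations have explored the local minima and barriers in detail [2,3]. On the analytical side there are virial expansions for randomly placed spins [4], including one for $r^{-3}$ couplings in the plane [5]. Its expansion parameter is $\rho T^{-2/3}$, with $\rho$ the density and $T$ the temperature, so it does not reach the low-temperature states considered here. To our knowledge, neither the exponent nor the amplitude has been established for relaxed states.

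The aim of this work is to derive both, together with the corrections responsible for an apparent exponent below 1. We subtract from each bond the lowest energy it could have on its own. The remainder, the frustration energy, stays finite when the particle diameter tends to zero, and it can be controlled without knowing the magnetic order.

## II. Model

We consider identical non-overlapping particles carrying point dipoles. Lengths are measured in units of $d$ and energies in units of $M^2/d^3$. The directions $\mathbf m_i$ are unit vectors, either confined to the plane as in Ref. [1] or free to rotate in space. The energy is

$$
E=\sum_{i<j}E_{ij},\qquad E_{ij}=-\mathbf m_i\cdot\mathsf G_{ij}\mathbf m_j,\qquad \mathsf G_{ij}=J_{ij}\,(3\,\mathbf e_{ij}\mathbf e_{ij}^{\mathsf T}-1), \tag{1}
$$

where $J_{ij}=r_{ij}^{-3}$ and $\mathbf e_{ij}$ is the bond direction. The field of particle $j$ at particle $i$ has magnitude at most $2J_{ij}$. We define the frustration of a bond, and of a set $X$ of positions, by

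$$
f_{ij}=E_{ij}+2J_{ij}\in[0,4J_{ij}],\qquad F(X)=\min_{\{\mathbf m_i\}}\sum_{i<j}f_{ij}. \tag{2}
$$

A state is called *stable* if the gradient of $E$ vanishes and its Hessian is positive semidefinite. This includes every local minimum.

**Positions.** Let $X$ be a Poisson process of intensity $z$ in a box of side $L$ with open boundaries. A *random ensemble* is a random subset $Y\subset X$ with two properties:

1. No two points of $Y$ lie within distance 1 of each other.
2. Given $X$, a point with no other point of $X$ within distance 1 is discarded with probability at most $vz$, where $v$ is the volume of the unit ball.

Random sequential deposition is an example, since it never discards an isolated point.

The equilibrium hard-disk distribution with activity $z$ is another. It is the stationary law of the following standard process [6]. Trial particles appear at rate $z$ per unit area, live for an exponential time of mean one, and are accepted if they overlap no living accepted particle. Take for $X$ all trial particles alive at time zero. An isolated point of $X$ can have been rejected only by a trial particle that died before time zero. Such particles are independent of $X$ and its birth times, and at any instant their density is at most $z$. This gives property 2.

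Averages over positions are written $\langle\cdot\rangle$. We use the Mecke formula [7]: the mean of a sum over $k$-tuples of distinct points of $X$ equals $z^k$ times the integral, over $k$ positions, of the mean with these points added to $X$. It shows that the $k$-particle densities of $Y$ obey

$$
(1-2kvz)\,z^k\chi\le\rho_k\le z^k\chi , \tag{3}
$$

where $\chi=1$ if the $k$ particles do not overlap and $\chi=0$ otherwise. In particular the mean density is $\rho=z+O(z^2)$. The coverage is $C=\pi\rho/4$.

Quantities per particle are averages divided by the mean particle number. The limit $L\to\infty$ is taken first, and errors vanishing in that limit are omitted. The symbol $\lesssim$ in an estimate means $\le$ up to a constant factor.

For a point $x$, let $r_1\le r_2\le\dots$ be the distances to the other points $y_1,y_2,\dots$, with ties broken in a fixed way. Put

$$
S_p(x)=\sum_{k\ge p}r_k^{-3}.
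$$

These sums increase when points are added. For a planar Poisson process $\langle S_1\rangle$ diverges. A point at distance $r$ contributes to $S_2$ only if another point is closer, and therefore

$$
\langle S_2\rangle\le\int_0^\infty 2\pi z\,r^{-2}\big(1-e^{-\pi zr^2}\big)\,dr=2\pi^2z^{3/2}. \tag{4}
$$

## III. Results and Discussion

We begin with planar ensembles without anisotropy. Let $P$ be the mean of $2\sum_{i<j}J_{ij}$ per particle. By Eq. (3),

$$
P=2\pi\rho+O(\rho^2)=8C+O(C^2).
$$

**Theorem 1.** *(a) For every planar random ensemble the ground-state energy per particle is*

$$
e_0=-P+b\,\rho^{3/2}-\tau\rho^2+O(\rho^{5/2}). \tag{5}
$$

*Here $b$ is the mean of $F$ per unit area for an infinite Poisson process of unit intensity, and*

$$
\tau=\frac16\iint F(\{0,x,y\})\,[1-\chi(0,x,y)]\,d^2x\,d^2y
$$

*is finite and positive. The constant $B=(4/\pi)^{3/2}b$ satisfies*

$$
6.6<2\sqrt\pi\left[\frac{\Gamma(2/3)}{\Gamma(4/3)}\right]^{3/2}\le B\le16\left[\frac{4\pi}3+\frac{\sqrt3}2\right]^{1/2}<36 . \tag{6}
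$$

*(b) For equilibrium positions ($\gamma=1$) and for sequential deposition ($\gamma=2/3$),*

$$
e_0=-8C+BC^{3/2}-AC^2+O(C^{5/2}), \tag{7}
$$

*where $A=16(\tau+2\pi\gamma I)/\pi^2$ and $I=\frac{2\pi}3+\frac{\sqrt3}2-2\ln(2+\sqrt3)$.*

*(c) If an arbitrary stable state is selected for each arrangement of a random ensemble, its mean energy per particle $e$ obeys*

$$
BC^{3/2}-O(C^2)\le e+8C\le64\sqrt\pi\,C^{3/2}+O(C^2). \tag{8}
$$

Equation (8) applies to any relaxation algorithm that ends in a local minimum, whatever the initial state. The exponent measured between coverages $C$ and $\lambda C$, at fixed $\lambda>1$, is thus always $1+O(\sqrt C)$. For ground states it approaches 1 from below:

$$
\alpha^*\equiv\frac{\ln[e_0(\lambda C)/e_0(C)]}{\ln\lambda}=1-\frac B8\,\frac{\sqrt\lambda-1}{\ln\lambda}\,\sqrt C+O(C). \tag{9}
$$

For comparison, averaging a ferromagnetic state over its in-plane angle gives $E_{ij}=-J_{ij}/2$. Hence $e_{\rm fm}=-P/4=-2C+O(C^2)$, with no $C^{3/2}$ term. Relaxation multiplies the leading amplitude by exactly four, and frustration produces the difference between the two apparent exponents.

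As a rough guide, drop the remainder in Eq. (9) and let $\lambda\to1$. At $C=1\%$, Eq. (6) then gives $0.77<\alpha^*<0.96$, which is compatible with Ref. [1]. This comparison is only an estimate, since higher terms are neglected and the simulated states were metastable.

### A. Energy of an arbitrary stable state

In a stationary state the total field at particle $i$ is $\lambda_i\mathbf m_i$ for some number $\lambda_i$, so that $E=-\frac12\sum_i\lambda_i$. Let $\mathbf h_i^{(j)}$ denote the field at $i$ from all particles other than $j$.

**Lemma 1.** *In a stable state, in any spatial dimension, $\lambda_i\ge0$. For every pair, with $\eta=|\mathbf h_i^{(j)}|+|\mathbf h_j^{(i)}|$,*

$$
\lambda_i+\lambda_j\ge4J_{ij}-2\eta,\qquad f_{ij}\le\tfrac32\,\eta . \tag{10}
$$

*Proof.* Drop the indices and mark the second particle by a prime. Stationarity reads

$$
\mathsf G\mathbf m'+\mathbf h=\lambda\mathbf m,\qquad \mathsf G\mathbf m+\mathbf h'=\lambda'\mathbf m'.
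$$

With $u=\mathbf m\cdot\mathsf G\mathbf m'$, it gives $\lambda=u+\mathbf h\cdot\mathbf m$ and $\lambda'=u+\mathbf h'\cdot\mathbf m'$. The second variation is

$$
Q(\mathbf t,\mathbf t')=\lambda|\mathbf t|^2+\lambda'|\mathbf t'|^2-2\,\mathbf t\cdot\mathsf G\mathbf t' ,
$$

and it is nonnegative for $\mathbf t\perp\mathbf m$, $\mathbf t'\perp\mathbf m'$. Taking $\mathbf t'=0$ shows that $\lambda\ge0$.

Now decompose the bond direction as $\mathbf e=a\mathbf m+\mathbf t=a'\mathbf m'+\mathbf t'$, with $\mathbf t\perp\mathbf m$ and $\mathbf t'\perp\mathbf m'$. We have $\mathsf G\mathbf e=2J\mathbf e$, $\mathbf t\cdot\mathsf G\mathbf m'=-\mathbf t\cdot\mathbf h$ and $\mathbf t'\cdot\mathsf G\mathbf m=-\mathbf t'\cdot\mathbf h'$. Expanding $Q(\mathbf e,\mathbf e)$ therefore gives

$$
\lambda+\lambda'-4J=Q(\mathbf t,\mathbf t')+\big[\lambda a^2+\lambda'a'^2-2aa'u\big]+2a'\,\mathbf t\cdot\mathbf h+2a\,\mathbf t'\cdot\mathbf h' .
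$$

If $u\ge0$, the bracket equals $u(a-a')^2+a^2\,\mathbf h\cdot\mathbf m+a'^2\,\mathbf h'\cdot\mathbf m'$. If $u<0$, it is at least $-2|aa'u|$, and $\lambda,\lambda'\ge0$ imply that $\mathbf h\cdot\mathbf m$ and $\mathbf h'\cdot\mathbf m'$ are both at least $|u|$. In either case the bracket is at least $-|a\,\mathbf h\cdot\mathbf m|-|a'\,\mathbf h'\cdot\mathbf m'|$.

Since $a^2+|\mathbf t|^2=1$ and $\mathbf t\perp\mathbf m$, the Cauchy–Schwarz inequality gives $|a\,\mathbf h\cdot\mathbf m|+|\mathbf t\cdot\mathbf h|\le|\mathbf h|$, and likewise for the primed quantities. This proves the first inequality. The second follows from

$$
2f=4J-2u=4J-\lambda-\lambda'+\mathbf h\cdot\mathbf m+\mathbf h'\cdot\mathbf m'\le3\eta .\qquad\square
$$

A close pair therefore cannot be trapped away from head-to-tail alignment unless its surroundings supply a field comparable to its own coupling.

For planar positions, with bond angles $\theta_{ij}$, define

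$$
\Delta(i)=\sum_{j\ne i}J_{ij}-\Big|\sum_{j\ne i}J_{ij}\,e^{2\mathrm i\theta_{ij}}\Big| .
$$

By the triangle inequality, $\Delta$ is nonnegative and does not decrease when points are added.

**Lemma 2.** *For every planar arrangement and every stable state,*

$$
\frac14\sum_i\Delta(i)\le E+2\sum_{i<j}J_{ij}\le4\sum_iS_2(i). \tag{11}
$$

*Proof.* Call a bond *mutual* if each end is the nearest neighbor of the other. Mutual bonds are disjoint, and for them $|\mathbf h_i^{(j)}|\le2S_2(i)$. Lemma 1 gives

$$
E\le-\frac12\sum_{\rm mutual}(\lambda_i+\lambda_j)\le-2\sum_{\rm mutual}J_{ij}+2\sum_iS_2(i).
$$

Every other bond appears in $S_2$ for at least one of its ends. Adding $2\sum_{i<j}J_{ij}$ thus yields the upper bound.

For the lower bound we distribute the energy over star-shaped clusters, in the manner of Anderson [8]. Let $a,a'$ be the components of the two moments along a bond, and $\mathbf p,\mathbf p'$ their perpendicular parts. Then

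$$
f/J=2-2aa'+\mathbf p\cdot\mathbf p'\ge\tfrac12\big(|\mathbf p|^2+|\mathbf p'|^2\big).
$$

If $\mathbf m_i$ has azimuth $\phi_i$, then $|\mathbf p|^2\ge\frac12[1-\cos2(\phi_i-\theta_{ij})]$. The terms belonging to particle $i$ therefore add up to at least $\Delta(i)/4$. $\square$

Averaging the upper bound with Eq. (4) gives $e+P\le8\pi^2\rho^{3/2}+O(\rho^{5/2})$. This is the right-hand inequality of Eq. (8). The left-hand one will follow from $e\ge e_0$ and Eq. (5).

### B. Expansion of the ground-state energy

Apart from translation invariance and scaling, we use only two properties of $F$. It vanishes on sets of at most two points, and for disjoint sets

$$
|F(X_1\cup X_2)-F(X_1)-F(X_2)|\le4\sum_{i\in X_1,\,j\in X_2}J_{ij}. \tag{12}
$$

Both are immediate from Eq. (2).

**Lemma 3.** *Let $\delta F=F(X)-F(X\setminus\{x\})$. Then*

$$
|\delta F|\le68\,S_2(x),\qquad|\delta F-F(\{x,y_1,y_2\})|\lesssim S_3(x). \tag{13}
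$$

*Proof.* Cases with too few points are trivial.

If $r_2\le2r_1$, Eq. (12) gives $|\delta F|\le4S_1\le36S_2$. Otherwise $|y_1-y_k|\ge r_k/2$ for $k\ge2$. Let $Z=X\setminus\{x,y_1\}$. Equation (12) gives $|F(X)-F(Z)|\le36S_2$ and $|F(X\setminus\{x\})-F(Z)|\le32S_2$. This proves the first bound.

If $r_3\le2r_2$, then $S_2\le9S_3$, and the second bound follows by applying the first to $X$ and to the triple. Otherwise $y_1$ and $y_2$ are at distance at least $r_k/2$ from each $y_k$ with $k\ge3$. Let $Z=X\setminus\{x,y_1,y_2\}$. Then $F(X)$ differs from $F(Z)+F(\{x,y_1,y_2\})$ by at most $68S_3$, and $F(X\setminus\{x\})$ differs from $F(Z)$ by at most $64S_3$. $\square$

Applied to a triple $t$, the first bound gives

$$
|F(t)|\lesssim(\operatorname{diam}t)^{-3}. \tag{14}
$$

The integral defining $\tau$ therefore converges. For diameters above 2 the factor $1-\chi$ confines one side of the triangle to length at most 1, and at small diameters the singularity is integrable in four dimensions. Positivity follows from Lemma 2, since $\Delta>0$ at a corner of a noncollinear triple.

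**Existence of $b$.** We use near-additivity, as in Euclidean optimization problems [9]. Let $\varphi(\ell)$ be the mean of $F$ for a unit-intensity Poisson process in a square of side $\ell\ge3$. By Eqs. (4) and (13), deleting the points of a region changes this mean by at most a constant times the area of the region.

Cut a square of side $n\ell$ into $n^2$ squares, and delete the points within distance 1 of their edges. A remaining point at distance $s$ from the edge of its square has mean total coupling at most $2\pi/s$ to the other squares. Apply Eq. (12), and then restore the deleted points in each square. This gives

$$
|\varphi(n\ell)-n^2\varphi(\ell)|\lesssim n^2\ell\ln\ell .
$$

Deleting a boundary strip handles sides that are not multiples of $\ell$. The upper and lower limits of $\varphi(L)/L^2$ thus both lie within $O(\ln\ell/\ell)$ of $\varphi(\ell)/\ell^2$. They coincide, and

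$$
|b-\varphi(\ell)/\ell^2|\lesssim\ell^{-1}\ln\ell . \tag{15}
$$

Because $F$ is homogeneous of degree $-3$ in the positions, $\langle F(X)\rangle/L^2\to b\,z^{5/2}$.

**Effect of the hard core.** Put $R=z^{-1/2}$ and

$$
\tilde F(X)=F(X)-\sum_{t\subset X,\ \operatorname{diam}t\le R}F(t),
$$

where $t$ runs over triples. By Eqs. (13) and (14), deleting $x$ changes $\tilde F$ by at most a constant times

$$
W(x,X)=R^{-3}+S_3(x)+\sum_{k\ge3}k\,r_k^{-3}\,\mathbf 1(r_k\le R).
$$

The first term covers the case that $\{x,y_1,y_2\}$ has diameter larger than $R$. The last covers all other triples containing $x$. Since $W$ increases with $X$, we may delete points one at a time and obtain

$$
|\tilde F(X)-\tilde F(Y)|\lesssim\sum_{x\in X\setminus Y}W(x,X).
$$

If one point $y$ is added to $X$, the new $k$th distance is at least the old $r_{k-1}$. Hence, wherever $y$ lies,

$$
\langle W(x,X\cup\{y\})\rangle\le R^{-3}+\langle S_2\rangle+3\Big\langle\sum_{k\ge2}(k-1)\,r_k^{-3}\,\mathbf 1(r_k\le R)\Big\rangle\lesssim z^{3/2}.
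$$

Here the last average is at most $\int_0^R2\pi zr\cdot\pi zr^2\cdot r^{-3}\,dr=2\pi^2z^{3/2}$.

Given $X$, the probability that $x$ is discarded is at most $\pi z$ plus the number of other points within distance 1 of $x$. The Mecke formula now gives

$$
\langle|\tilde F(X)-\tilde F(Y)|\rangle\lesssim L^2z^2\,z^{3/2}. \tag{16}
$$

The mean difference of the two sums over triples is

$$
\frac16\iiint F(t)\,\mathbf 1(\operatorname{diam}t\le R)\,(z^3-\rho_3).
$$

By Eq. (3), $z^3-\rho_3=z^3(1-\chi)+O(z^4)$. By Eq. (14), the first part contributes $z^3[\tau+O(1/R)]$ per unit area and the second contributes $O(z^4R)$. Both errors are $O(z^{7/2})$. Altogether,

$$
\langle F(Y)\rangle/L^2=b\,z^{5/2}-\tau z^3+O(z^{7/2}). \tag{17}
$$

Dividing by $\rho=z+O(z^2)$ and subtracting $P$ proves Eq. (5).

**The pair term.** Let $\mathcal A(r)$ be the common area of two unit disks whose centers are a distance $r$ apart. We work away from the boundary.

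In equilibrium, $\rho_k$ equals $z^k\chi$ times the probability that the unit disks around the $k$ positions contain no particle. By Eq. (3), this probability is $1-z\,(\text{area of their union})+O(z^2)$. Thus

$$
\rho=z[1-\pi z+O(z^2)],\qquad\rho_2=z^2\chi\,[1-z(2\pi-\mathcal A)+O(z^2)].
$$

In sequential deposition, up to probability $O(z^2)$, at most one further point lies within distance 2 of the given ones. It causes a rejection exactly when it overlaps some of them and arrives before all those it overlaps. Thus

$$
\rho=z[1-\pi z/2+O(z^2)],\qquad\rho_2=z^2\chi\,[1-z(\pi-2\mathcal A/3)+O(z^2)].
$$

In both cases $\rho_2=\rho^2\chi\,[1+\gamma\rho\mathcal A+O(\rho^2)]$. With $\mathcal A(1)=2\pi/3-\sqrt3/2$ and $\mathcal A'(r)=-\sqrt{4-r^2}$, an integration by parts gives $\int_1^2\mathcal A\,r^{-2}dr=I$. Hence $P=2\pi\rho(1+\gamma I\rho)+O(\rho^3)$, which proves Eq. (7).

### C. Bounds on the frustration constant

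For an upper bound, align each mutual pair head to tail with a random overall sign, and give every other moment an independent random sign. Mutual bonds then have $f_{ij}=0$, and all others have mean $f_{ij}=2J_{ij}$. A bond of length $r$ is mutual when a region of area $\omega r^2$ is empty, where $\omega=4\pi/3+\sqrt3/2$. Therefore

$$
b\le2\pi\int_0^\infty r^{-2}\big(1-e^{-\omega r^2}\big)dr=2\pi\sqrt{\pi\omega}.
$$

For a lower bound, Lemma 2 and monotone convergence give $b\ge\langle\Delta\rangle/4$, with $\Delta$ evaluated in the infinite Poisson process. This average can be found exactly by Holtsmark's method [10].

First keep only the points in an annulus around the origin. The planar vector $V=\sum_jJ_je^{2\mathrm i\theta_j}$ is isotropic, with characteristic function $e^{-\psi(k)}$, where

$$
\psi(k)=\int2\pi r\,[1-\mathcal J_0(k/r^3)]\,dr
$$

and $\mathcal J_0$ is the Bessel function. Apply the identity $s=\int_0^\infty[1-\mathcal J_0(ks)]\,k^{-2}dk$ to each $J_j$ and to $|V|$. The result is

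$$
\langle\Delta\rangle=\int_0^\infty\big[\psi(k)-1+e^{-\psi(k)}\big]\,\frac{dk}{k^2}.
$$

Both sides increase as the annulus grows to the whole plane. In that limit $\psi=ck^{2/3}$ with $c=2^{-2/3}\pi\,\Gamma(2/3)/\Gamma(4/3)$. Consequently

$$
\langle\Delta\rangle=\tfrac32\,\Gamma(-\tfrac32)\,c^{3/2}=\pi^2\big[\Gamma(2/3)/\Gamma(4/3)\big]^{3/2}.
$$

Multiplying the two bounds on $b$ by $(4/\pi)^{3/2}$ gives Eq. (6) and completes the proof of Theorem 1. $\square$

For particles on a line, alignment along the line makes every $f_{ij}$ vanish. There is then no frustration term, in agreement with the equality of the relaxed and ferromagnetic exponents found for chains in Ref. [1].

### D. Anisotropy and temperature

Give each particle an anisotropy energy $-K(\mathbf m_i\cdot\mathbf n_i)^2$. The easy axes $\mathbf n_i$ are uniformly distributed and independent of each other and of the positions. Let $\Phi(X)$ be the free energy at temperature $T$ minus that of the uncoupled particles. At $T=0$ it is the corresponding difference of ground-state energies. Define

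$$
F_{T,K}(X)=\Phi(X)-\sum_{i<j}\Phi(\{x_i,x_j\}).
$$

Let $-P_{T,K}$ be the mean of the pair sum per particle. Define $b(T,K)$ and $\tau(T,K)$ as before, using $F_{T,K}$ and averaging over the axes.

**Theorem 2.** *Uniformly in $T,K\ge0$, the mean of $\Phi$ per particle is*

$$
-P_{T,K}+\rho^{3/2}\,b\big(T\rho^{-3/2},K\rho^{-3/2}\big)-\tau(T,K)\,\rho^2+O(\rho^{5/2}). \tag{18}
$$

*Moreover, $b(t,\kappa)\to0$ as $t\to\infty$, uniformly in $\kappa$, while $b(0,\kappa)$ tends to a positive constant as $\kappa\to\infty$.*

*Proof.* Switching off a bond changes $\Phi$ by at most $2J_{ij}$. Hence $F_{T,K}$ satisfies Eq. (12), and it vanishes on sets of at most two points. Lemma 3 and the estimates (14)–(16) hold with the same constants.

Multiplying distances by $s$, and $T$ and $K$ by $s^{-3}$, multiplies $F_{T,K}$ by $s^{-3}$. This gives Eq. (17) with $b(Tz^{-3/2},Kz^{-3/2})$ in place of $b$. To replace $z$ by $\rho$ in this term, thin $X$ independently to intensity $\rho$. By Eqs. (4) and (13), the change per unit area is $O(z^{7/2})$. This proves Eq. (18).

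Since Eq. (15) is uniform in $T$ and $K$, the two limits may be taken first in a finite square. There $|F_{T,K}|\le68\sum_xS_2(x)$, so dominated convergence applies.

In the uncoupled system $E$ has zero thermal mean, and $|E|\le2\sum J_{ij}$. Jensen's inequality and Hoeffding's lemma give $-2(\sum J_{ij})^2/t\le\Phi\le0$. This proves the first limit.

For $T=0$ and $\kappa\to\infty$, the function $F_{0,\kappa}$ converges to the frustration energy of Ising moments $\pm\mathbf n_i$. That energy is a minimum of a sum of nonnegative bond terms, and hence is superadditive. Its mean per unit area is therefore positive if a triangle is frustrated with positive probability. For an equilateral triangle with all axes in the plane and perpendicular to one side, the bond energies of the parallel state are $J(1,-\frac54,-\frac54)$. No choice of signs makes all three negative, and the same holds for nearby arrangements. $\square$

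A fixed positive temperature thus removes the $C^{3/2}$ term as $C\to0$. A fixed anisotropy does not remove it from the total ground-state energy.

### E. Disturbed square arrays

Displace each site of a square lattice of spacing $R$ by an independent Gaussian vector with standard deviation $\sigma R$ in each coordinate. Then discard the overlapping particles. We return to $T=K=0$.

**Theorem 3.** *For each fixed $\sigma>0$ and every choice of stable states,*

$$
e=-8g_\sigma C+O(C^{3/2}),\qquad g_\sigma=\frac1{4\pi\sigma^2}\sum_{\mathbf k\in\mathbb Z^2\setminus\{0\}}e^{-|\mathbf k|^2/4\sigma^2}, \tag{19}
$$

*with an error constant depending on $\sigma$.*

*Proof.* Put $z=R^{-2}$. Before particles are discarded, the $k$-particle densities are at most $(c_\sigma z)^k$ for some constant $c_\sigma$. We have

$$
S_2\le\sum_{r_k>R}r_k^{-3}+\sum_{j<k,\ r_k\le R}r_k^{-3},
$$

so its mean per particle is $O(z/R+z^2R)=O(z^{3/2})$. Lemma 2 gives $e=-P+O(z^{3/2})$.

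The mean density of particles at displacement $\mathbf x$ from a given one is $z\,g(\mathbf x/R)$, where

$$
g(\mathbf u)=\frac1{4\pi\sigma^2}\sum_{\mathbf k\ne0}e^{-|\mathbf u-\mathbf k|^2/4\sigma^2}.
$$

This function is bounded, smooth and even, so $g(\mathbf u)=g_\sigma+O(|\mathbf u|^2)$. Hence

$$
\int_{|\mathbf x|>1}z\,g(\mathbf x/R)\,|\mathbf x|^{-3}\,d^2x=2\pi zg_\sigma+O(z/R).
$$

A bond longer than 1 is lost only if a third particle overlaps one of its ends. This changes $P$ by $O(z^2)$. Finally $\rho=z+O(z^2)$. $\square$

There is thus no disorder threshold for the asymptotic exponent. In Ref. [1] the exponent left the value $3/2$ near $\sigma=0.2$, and Eq. (19) suggests why. Compare $8g_\sigma C$ with a typical lattice energy, such as that of an undisturbed head-to-tail row, $2\zeta(3)\rho^{3/2}\approx3.5\,C^{3/2}$. The two are equal at $C\approx5g_\sigma^2$, which is exponentially small in $\sigma^{-2}$. For $\sigma=0.2$ one has $g_\sigma\approx0.015$, and this estimate gives $C\approx0.1\%$, the lower end of the simulated range.

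### F. Three-dimensional ensembles

In three dimensions the moments rotate in space and $C=\pi\rho/6$. The sum of the couplings now diverges at large distances as well, and Lemma 2 is no longer useful. The two-particle average in Ref. [1] contains a logarithm in this case. We show that it governs all stable many-particle states, and we determine its coefficient.

**Theorem 4.** *For a three-dimensional random ensemble in a large cube, or in a large sample of any fixed smooth shape, every choice of stable states has*

$$
e=-8C\ln(1/C)+O(C). \tag{20}
$$

*Proof.* Measure lengths in units of $z^{-1/3}$ and energies in units of $z$. Then $X$ has unit intensity and the particle diameter is $\epsilon=z^{1/3}$.

Call a bond *near* if $r_{ij}\le2$. Let $\mathbf h_i^>$ be the field at $i$ from the particles that are not near. Let $n_i$ count the particles within distance 2 of $i$, including $i$ itself, and put $q_i=1+\sum_{j\ \rm near}r_{ij}^{-1}$. Then $q_i\ge1$ and $n_i\le2q_i$.

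To bound $\mathbf h_i^>$ we smear the dipoles over balls, a standard device in magnetostatics (see, e.g., Ref. [11]). Let $\vartheta_i$ be the indicator of the unit ball around particle $i$, normalized to integral one. Let $\mathbf H$ be the field of the magnetization $\mathbf M=\sum_j\mathbf m_j\vartheta_j$. In Fourier space $\mathbf H$ is $-4\pi$ times the longitudinal part of $\mathbf M$, so $\|\mathbf H\|_2\le4\pi\|\mathbf M\|_2$.

For $r_{ij}>2$, particle $j$ contributes exactly its point-dipole field to $\int\vartheta_i\mathbf H$. Any other particle contributes at most $4\pi\|\vartheta_i\|_2^2=3$. Thus

$$
|\mathbf h_i^>|\le\int\vartheta_i|\mathbf H|+3n_i .
$$

The function $U=\sum_iq_i\vartheta_i$ satisfies $U\ge|\mathbf M|$ and $4\pi\|U\|_2^2\le3\sum_in_iq_i^2$. By the Cauchy–Schwarz inequality,

$$
\sum_iq_i|\mathbf h_i^>|\le4\pi\|U\|_2^2+3\sum_in_iq_i\le6\sum_in_iq_i^2 . \tag{21}
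$$

This also bounds the total energy of the bonds that are not near.

For near bonds we combine $f_{ij}\le4J_{ij}$ with Lemma 1 and with

$$
|\mathbf h_i^{(j)}|\le|\mathbf h_i^>|+2\sum_{k\ne j,\ \rm near}J_{ik}.
$$

Let $S_2^{<}$ be the part of $S_2$ coming from near bonds. Treating the nearest neighbor separately gives

$$
\sum_{j\ \rm near}\min\Big(J_{ij},\sum_{k\ne j,\ \rm near}J_{ik}\Big)\le2S_2^<(i).
$$

Also $\min(J_{ij},h)\le J_{ij}^{1/3}h^{2/3}\le(1+h)/r_{ij}$. Therefore

$$
\sum_{\rm near}f_{ij}\lesssim\sum_i\big[q_i(1+|\mathbf h_i^>|)+S_2^<(i)\big].
$$

Together with Eq. (21), this yields

$$
\Big|E+2\sum_{\rm near}J_{ij}\Big|\lesssim\sum_i\big[n_iq_i^2+S_2^<(i)\big].
$$

The right side increases when $Y$ is replaced by $X$, and its mean per particle is then bounded independently of $z$. Indeed, $\langle nq^2\rangle$ is finite because $r^{-2}$ is locally integrable in three dimensions, and $\langle S_2^<\rangle\lesssim\int_0^2r^2\,r^{-3}\,r^3\,dr$.

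By Eq. (3), the mean of $2\sum_{\rm near}J_{ij}$ per particle is

$$
[1+O(z)]\,4\pi\ln(2/\epsilon)=\tfrac{4\pi}3\ln(1/z)+O(1).
$$

Restoring the energy unit $z=6C/\pi+O(C^2)$ gives Eq. (20). $\square$

The leading term has logarithmic slope $1-1/\ln(1/C)$, which is $0.86$ at $C=0.1\%$ and $0.78$ at $C=1\%$. These values resemble the exponent $0.8\pm0.1$ that Ref. [1] quotes from experiments on frozen ferrofluids [12]. The resemblance is only suggestive, since the $O(C)$ term has not been evaluated and real particles are anisotropic.

## IV. Conclusion

For random planar ensembles of point dipoles, every stable state has energy $-8C$ per particle to leading order, with a positive frustration correction of order $C^{3/2}$. For ground states we have obtained the expansion through order $C^2$, with a remainder $O(C^{5/2})$. The reduced exponent of Ref. [1] is therefore a crossover effect, and the ground-state exponent approaches 1 from below as $\sqrt C$. The same method gives a scaling form for the free energy, the amplitude for disturbed arrays, and the law $-8C\ln(1/C)$ in three dimensions.

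The constant $B$ has been bracketed but not evaluated. Equation (15) reduces its computation to finite clusters with a controlled error. The upper constant in Eq. (8) is not optimized, and the coefficient of $C^{3/2}$ selected by a particular relaxation dynamics remains unknown. Metastable states in the presence of anisotropy, on which the weak- and strong-coupling criterion of Ref. [1] is based, are not covered by the present results.

## References

1. P. J. Jensen and G. M. Pastor, *Scaling behavior of the dipole coupling energy in two-dimensional disordered magnetic nanostructures*, arXiv:cond-mat/0310299 (2003).
2. P. J. Jensen and G. M. Pastor, New J. Phys. **5**, 68 (2003).
3. D. Gallina and G. M. Pastor, Phys. Rev. X **10**, 021068 (2020).
4. A. I. Larkin and D. E. Khmel'nitskii, Sov. Phys. JETP **31**, 958 (1970).
5. V. Cheianov, M. Szyniszewski, E. Burovski, Yu. Sherkunov, and V. Fal'ko, *Thermodynamics of localized magnetic moments in a Dirac conductor*, arXiv:1112.4096.
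6. R. Fernández, P. A. Ferrari, and N. L. Garcia, Stoch. Proc. Appl. **102**, 63 (2002).
7. G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017), Chap. 4.
8. P. W. Anderson, Phys. Rev. **83**, 1260 (1951).
9. J. E. Yukich, *Probability Theory of Classical Euclidean Optimization Problems* (Springer, 1998).
10. S. Chandrasekhar, Rev. Mod. Phys. **15**, 1 (1943).
11. R. B. Griffiths, Phys. Rev. **176**, 655 (1968).
12. J. Zhang, C. Boyd, and W. Luo, Phys. Rev. Lett. **77**, 390 (1996).
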